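\documentclass[prd,amsfonts,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}
\title{Crossing threshold and energy loss of slow classical objects colliding with cosmological domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planet or a satellite coupled to the scalar field of a domain wall can bounce off the wall or pass through it. The outcome has so far been found numerically, for particular parameters. We solve this problem analytically for slow objects, starting from the full nonlinear $\phi^4$ equation in $3+1$ dimensions. We show that a wall of tension $\sigma$ responds to an object of speed $v$ as a spring of stiffness $2\pi\sigma/\ln(1/v)$. At any nonzero coupling, an object of any given kinetic energy is reflected if it is slow enough, so no criterion based on energy alone can decide the outcome. At weak coupling we obtain the exact crossing threshold, for any wall thickness. For a thin wall and a sphere of radius $R$ that gains mass $\Delta M$, it equals $\Delta M$ when $g=3\Delta M\ln(1/v)/4\pi\sigma R^2$ is below one, and $\Delta M[1+(3g+1)(1-1/g)^3/16]$ above. An object crossing in the opposite direction gains less than $4\pi\sigma R^2/\ln(1/v)$, regardless of $\Delta M$. For very light walls, the satellite bound on $\Delta M$ therefore becomes stronger in one direction of crossing and is lost in the other.
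\end{abstract}
\maketitle

\section{Introduction}

When a discrete symmetry breaks in the early Universe, regions that settle in different vacua end up separated by domain walls \cite{Kibble,Vilenkin}. If the scalar field of the wall couples to matter, particle masses depend on the position relative to the wall. This has motivated searches with magnetometers \cite{Pospelov}, atomic clocks \cite{Derevianko}, accelerometers \cite{McNally} and cold atoms \cite{Clements}.

Matter also acts back on the wall. It screens the field \cite{Stadnik} and can pin walls in symmetron models \cite{Pearson,Llinares}. The gravitational piercing of a wall by a point mass was treated perturbatively in \cite{Galtsov}, and fronts meeting fixed obstacles in $2+1$ dimensions were studied with simulations and collective coordinates in \cite{Gatlik1,Gatlik2}. The work closest to ours is that of Dai, Minic and Stojkovic \cite{DMS}, who simulated the collision of a finite massive object with a $\phi^4$ wall. They found reflection or transmission depending on the mass, speed and radius of the object, and noticed that the wall behaves like a spring. Neglecting the deformation of the wall, they estimated that satellite tracking limits the mass change to $\Delta M/M\lesssim5\times10^{-17}$. To our knowledge, neither the crossing threshold nor the energy lost in the collision has been derived.

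Here we derive both for slow objects. We first prove that the threshold diverges as $v\to0$ at every coupling. We then compute it exactly at weak coupling, in the regime where the deformation costs as much energy as the mass change. The collision then lasts for a time exponentially long in the inverse coupling, so ordinary perturbation theory does not apply. We use instead an exact wave equation for the position of the wall, whose nonlinear terms are bounded by the energy.

The force law that emerges, with its jump and hysteresis, has the form known from the theory of strong pinning \cite{Labusch,Larkin,Gaggioli}. Springs with logarithmic stiffness are also familiar from contact lines \cite{Joanny} and bouncing drops \cite{Molacek}. What is new here is the derivation of such a law from a conservative relativistic field theory, with no assumption that the wall keeps its profile or stays in equilibrium, and the thresholds that follow from it.

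\section{A classical object coupled to the scalar field}

We use the model of \cite{DMS}, with the object treated nonrelativistically. A uniform sphere of mass $m$ and radius $R$ moves along the $z$-axis with its center at $Z(t)$. We write $\xx$ for the two transverse coordinates, $r=|\xx|$, and $\nabla$ for the transverse gradient. With $c=1$, the action is
\begin{align}
S={}&\int\frac m2\dot Z^2dt+\int\Big[\frac{\phi_t^2-(\nabla\phi)^2-\phi_z^2}{2}\nonumber\\
&\qquad-V(\phi)-AfI(\phi)\Big]d^4x ,
\end{align}
where $A>0$ is the coupling and $f=\Theta(R^2-r^2-(z-Z)^2)$. The equations of motion are
\begin{gather}
\phi_{tt}-\nabla^2\phi-\phi_{zz}+V'+AfI'=0,\label{field}\\
m\ddot Z=-F,\quad F=\int p\,d^2x,\quad p=A\int fI'\phi_z\,dz .
\end{gather}

\subsection{Concrete model}

As in \cite{DMS}, $V=B(\phi^2-\Lambda^2)^2$ and $I=(\phi+\Lambda)^2$. We measure the field in units of $\Lambda$ and lengths in units of the wall thickness $1/(\Lambda\sqrt{2B})$. After rescaling $A$ and $m$,
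\be
V=\tfrac12(1-\phi^2)^2,\qquad I=(1+\phi)^2 .
\ee
The wall is $\phi=\tanh z$ and its tension is $\sigma=4/3$. At $t=0$ we take
\be
\phi=\tanh z,\quad\phi_t=0,\quad Z=-Z_0,\quad\dot Z=v .
\ee
The object moves toward the vacuum in which it is heavier, and we call this the uphill direction. The downhill collision is described by replacing $I$ with $(1-\phi)^2$.

If the center of the object lies a distance $w$ past an undeformed wall, the interaction energy is $Au(w)$, where
\be
u(w)=\pi\int_{-R}^R(R^2-z^2)\,I\big(\tanh(z+w)\big)\,dz .
\ee
The mass difference between the two sides, to first order in $A$, is $\Delta M=16\pi AR^3/3$. We also define
\be
K=\frac{mv^2}{2},\qquad\ell=\ln\frac1v,\qquad\kappa=\frac{2\pi\sigma}{\ell}.
\ee

\section{Method}

We need an equation for the position of the wall, an estimate of the force, and a bound on the energy of a deformation. All three hold for every finite-energy solution, with derivatives understood as distributions. The letter $C$ denotes constants that depend only on the parameters being held fixed.

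Following Bogomolny \cite{Bogomolny}, let $b=\phi_z-(1-\phi^2)$. The field energy per unit area is then $\sigma+e$, with
\be
e(t,\xx)=\frac12\int\big[\phi_t^2+(\nabla\phi)^2+b^2\big]dz .
\ee
Let $E_{\rm in}$ and $E_{\rm out}$ be the integrals of $e$ over $r<R$ and $r>R$, and let $E_{\rm int}=A\int fI\,d^2x\,dz$. All three are nonnegative. Their sum $E$ obeys
\be\label{energy}
\dot E=F\dot Z,\qquad\tfrac12m\dot Z^2+E=K+E_0 ,
\ee
where $E_0=Au(-Z_0)$. By causality, $\phi=\tanh z$ for $r>R+t$. The use of this excess energy to control a relativistic interface is in the spirit of \cite{Jerrard}.

\emph{Position of the wall.} With $W(\phi)=\phi-\phi^3/3$, define
\be
\xi(t,\xx)=-\frac1\sigma\int\big[W(\phi)-W(\tanh z)\big]dz .
\ee
For $\phi=\tanh(z-a)$ this gives $\xi=a$. Let $\partial=(\partial_t,\nabla)$ and $q=(q_0,\mathbf q)=\int b\,\partial\phi\,dz$. Then
\be\label{dxi}
\sigma\partial\xi=-\int(1-\phi^2)\partial\phi\,dz=q-\int\phi_z\partial\phi\,dz .
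\ee
Multiplying Eq.~\eqref{field} by $\phi_z$ and integrating over $z$ gives $\partial_t\int\phi_z\phi_t\,dz-\nabla\cdot\int\phi_z\nabla\phi\,dz+p=0$. Hence, exactly,
\be\label{wave}
\sigma(\xi_{tt}-\nabla^2\xi)=p+\partial_tq_0-\nabla\cdot\mathbf q .
\ee
The quantity $n=\int(1-\phi^2)^2dz$ equals $\sigma-\int(1-\phi^2)b\,dz$, so $\sqrt n\le\sqrt\sigma+\sqrt{2e}$. The Cauchy--Schwarz inequality now gives
\be\label{bounds}
|q|\le e,\qquad\sigma|\partial\xi|\le\sqrt{2\sigma e}+2e .
\ee
Initially $\xi$, $\xi_t$ and $q$ vanish. So for any smooth solution $\psi$ of $\psi_{tt}=\nabla^2\psi$, integration by parts in Eq.~\eqref{wave} yields
\begin{align}
\int_0^t\!\!\int\psi p={}&\int\big[\psi(\sigma\xi_t-q_0)-\sigma\psi_t\xi\big]_{t}\,d^2x\nonumber\\
&+\int_0^t\!\!\int(\psi_tq_0-\nabla\psi\cdot\mathbf q),\label{test}
\end{align}
where the double integrals run over time and $\xx$.

\emph{Force on the object.} Fix a smooth radial function $\rho\ge0$ with unit integral and support in $r<R$. The displacement of the wall at the object, and the position of the object relative to the wall, are
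\be
h(t)=\int\rho\,\xi\,d^2x,\qquad w=Z-h .
\ee
We claim that
\begin{gather}
|F-Au'(w)|+|E_{\rm int}-Au(w)|\le CA\big(\sqrt{E_{\rm in}}+E_{\rm in}\big),\label{force}\\
\int|p|\,d^2x\le CA(1+E_{\rm in}).\label{pbound}
\end{gather}

To see this, fix $t$ and $\xx$ and let $a$ be a zero of $\phi(z)$. Put $y=z-a$ and $\eta=\phi-\tanh y$. Then $\eta'=b-2\eta\tanh y-\eta^2$ and $\eta(0)=0$, so
\be
\eta(y)=\int_0^y\frac{\cosh^2y'}{\cosh^2y}\,(b-\eta^2)\,dy' .
\ee
The kernel is at most $4\exp(-2|y-y'|)$. The sum $N$ of the maximum and $L^2$ norms of $\eta$ on $|y|<y_0$ therefore obeys $N\le C(\sqrt e+N^2)$. Now $N$ is continuous in $y_0$ and starts from zero. It follows that $N\le C\sqrt e$ for all $y_0$, provided that $e$ is below some constant $e_0$. The equation for $\eta'$ and the definition of $\xi$ then give $\|\eta'\|_2+|\xi-a|\le C\sqrt e$. Thus $p$ and $A\int fI\,dz$ differ by at most $CA\sqrt e$ from their values for the profile $\tanh(z-\xi)$.

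If instead $e\ge e_0$, the bound on $n$ gives $\int\phi_z^2dz\le Ce$ and $\int f\phi^2dz\le Ce$. The same differences are then at most $CAe$.

Finally, replacing $\xi$ by $h$ in the profile costs at most $CA|\xi-h|$. By the Poincar\'e inequality on the disk and Eq.~\eqref{bounds},
\be
\int_{r<R}|\xi-h|\le C\int_{r<R}|\nabla\xi|\le C\big(\sqrt{E_{\rm in}}+E_{\rm in}\big).
\ee
Integrating over the disk proves Eqs.~\eqref{force} and \eqref{pbound}.

\emph{Stiffness of the wall.} Consider times $t\le T$ and let $L=R+T$. Let $\chi$ solve $-\nabla^2\chi=\rho$ in $r<L$, with $\chi=0$ at $r=L$. Then $|\nabla\chi|\le C$, and $\chi=\ln(L/r)/2\pi$ for $r>R$. Since $\xi$ vanishes for $r\ge L$, we have $h=\int\nabla\xi\cdot\nabla\chi\,d^2x$. Equation~\eqref{bounds} gives
\be
|h|\le\sqrt{\frac{E_{\rm out}\ln(L/R)}{\pi\sigma}}+C\big(\sqrt E+E\big).
\ee
In both applications below, $v\to0$, $\ln T/\ell\to1$, and $E\le E_*$ with $E_*$ bounded. Then, uniformly in $t\le T$,
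\be\label{spring}
\tfrac12\kappa h^2\le E_{\rm out}+o(E_*).
\ee

\section{Results}

We treat two limits. In the first, the coupling and the kinetic energy are fixed and the speed goes to zero. In the second, the coupling goes to zero as well, which allows us to locate the threshold. In both we argue along convergent subsequences. Every sequence of parameters contains one, so the conclusions hold in the full limit.

\subsection{Reflection of slow objects at arbitrary coupling}

\textbf{Result 1.} \emph{Consider an uphill collision with any fixed $A$, $R$ and $K$, and with $Z_0$ large enough. For all sufficiently small $v$, with $m=2K/v^2$, the object returns to its starting point and $w<0$ throughout. In the limit $v\to0$ followed by $Z_0\to\infty$, the rebound is elastic and, in units of $\kappa^{-1/2}$, the trajectory tends to}
\be\label{harmonic}
Z=\sqrt{2K/\kappa}\,\sin\Omega t,\qquad\Omega=\sqrt{\kappa/m},
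\ee
\emph{for $0\le\Omega t\le\pi$.}

Take $T=2\pi/\Omega$, so that $\ln L=\ell+O(\ln\ell)$. By Eq.~\eqref{energy}, $E\le K+E_0$. Multiply Eq.~\eqref{wave} by $\kappa\chi/\sigma$, which equals $1+O(\ell^{-1}\ln\ell)$ on the object, and integrate over $\xx$. Equations~\eqref{bounds} and \eqref{pbound} give
\begin{gather}
\dot P+\kappa h=F+O(\ell^{-1}\ln\ell),\\
P=\frac\kappa\sigma\int\chi(\sigma\xi_t-q_0)\,d^2x,\qquad|P|\le C\kappa L .
\end{gather}
In the variables $s=\Omega t$, $Y=\sqrt\kappa Z$ and $H=\sqrt\kappa h$, with a prime for $d/ds$, this becomes
\be
\big(Y'+P/\sqrt m\big)'=-H+o(1),
\ee
where $P/\sqrt m=O(\sqrt\kappa)$. By Eq.~\eqref{spring}, $H$ is bounded. Along a subsequence, $H$ therefore converges weakly, while $Y$, $Y'$ and $E=K+E_0-Y'^2/2$ converge uniformly. The limits satisfy
\be
Y''=-H,\qquad E'=HY',\qquad H^2\le2E,
\ee
with $Y(0)=0$, $Y'(0)=\sqrt{2K}$ and $E(0)=E_0$.

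Let $s_*$ be the limit of the first time at which $w=0$, or $2\pi$ if there is no such time. For $s<s_*$ we have $H\ge Y$. As long as $Y\ge0$ too, $Y''\le-Y\le0$, so $Y$ first rises and then falls. While it rises, $E'\le\sqrt{2E}\,Y'$, and so $\sqrt{2E}\le\sqrt{2E_0}+Y$. While it falls, $(E-Y^2/2)'=(H-Y)Y'\le0$. Using $Y\le H\le\sqrt{2(K+E_0)}$, we get in both stages
\be\label{delta}
E-\tfrac12Y^2\le\delta\equiv E_0+2\sqrt{E_0(K+E_0)} .
\ee

On the other hand, reaching $w=0$ requires a finite amount of energy near the object. Since $u(0)>0$, Eq.~\eqref{force} gives $E_{\rm in}+E_{\rm int}\ge\beta$ at $w=0$, where $\beta>0$ depends only on $A$ and $R$. At that moment $h=Z$, so Eq.~\eqref{spring} implies $E-Y^2/2\ge\beta$ in the limit. Choose $Z_0$ so large that $\delta<\beta$. Then $w$ cannot vanish up to and including the first positive zero $s_1$ of $Y$.

Integrating $Y''+Y\le0$ against $\sin s$ shows that $s_1\le\pi$. By concavity $Y'(s_1)<0$. Since $\sqrt\kappa Z_0\to0$, the object passes its starting point at a time that tends to $s_1$. By Eq.~\eqref{delta} it has then lost at most $\delta+o(1)$ of its kinetic energy. Equation~\eqref{delta} also gives $0\le H-Y\le\sqrt{2\delta}$. As $Z_0\to\infty$, $\delta\to0$ and $Y''+Y\to0$. This proves Result 1.

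The object pushes the wall a distance $\sqrt{K\ell/\pi\sigma}$ and is then thrown back, even if $K\gg\Delta M$. The reason is that a slow push has time to spread over a large area of the wall. The wall is then so soft that the force never becomes large enough to pierce it.

\subsection{Crossing threshold at weak coupling}

We now let $A\to0$ and $v\to0$ while holding fixed $R$ and
\be
\lambda=\frac A\kappa=\frac{A\ell}{2\pi\sigma}>0 .
\ee
The ratio $k=K/A$ is either fixed or tends to infinity. The start is sent far away, $Z_0\to\infty$, afterwards. Define
\begin{align}
G(w,Z)&=u(w)+\frac{(Z-w)^2}{2\lambda},\\
\Phi(w)&=w+\lambda u'(w),
\end{align}
so that $\partial_wG=(\Phi-Z)/\lambda$. The function $AG$ is the energy of an object attached to a spring of stiffness $\kappa$, and its equilibria solve $\Phi(w)=Z$. The combination
\be\label{g}
g=\lambda\max_w\,[-u''(w)]
\ee
is the Labusch parameter \cite{Labusch,Gaggioli} of this spring.

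We show below that $\Phi$ is strictly increasing for $g\le1$, in which case we set $D=0$. For $g>1$, it has one local maximum $Z_1=\Phi(w_1)$, followed by one local minimum. Let $w_2>w_1$ be the other root of $\Phi=Z_1$, and set
\be\label{D}
D=\frac1\lambda\int_{w_1}^{w_2}\big[Z_1-\Phi(w)\big]dw>0 .
\ee

\textbf{Result 2.} \emph{In this limit, and up to $o(A)$ in energies, the uphill threshold is}
\be\label{Kc}
K_c=\Delta M+AD .
\ee
\emph{If $K>K_c$, the object reaches $Z=Z_0$, leaves the wall behind and loses kinetic energy $K_c$. If $K<K_c$, it returns to $Z=-Z_0$. The rebound is elastic if $g\le1$ or if the object turns before $Z_1$. Going downhill, the object always crosses and gains kinetic energy $\Delta M-AD$, where $D$ is computed with the downhill $u$.}

The derivation has five steps.

\emph{1. Bounds on the motion.} Let $s=vt$ and $T=S/v$, with $S$ fixed. A prime on $Z$ now means $d/ds$. As long as $E\le1$, Eq.~\eqref{force} gives $|F|\le CA$. Since $2kZ''=-F/A$, both $Z$ and $Z'$ stay bounded, and Eq.~\eqref{energy} gives $E\le CA$. For small $A$ this bound therefore holds up to time $T$. By Eqs.~\eqref{force} and \eqref{spring}, $w$ is bounded and
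\be\label{apriori}
F=Au'(w)+O(A^{3/2}),\qquad E/A\ge G(w,Z)-o(1).
\ee

\emph{2. The force does not oscillate.} Extend $F$ by zero outside $[0,T]$ and write $\|F\|=T^{-1}\int|F|\,dt$. We show that for all $\tau>0$
\be\label{slow}
\|F(\cdot+\tau)-F\|\le CA\Big(A^{1/4}+\sqrt{\tau/AT}\Big).
\ee
By Eq.~\eqref{bounds}, $|\dot h|\le C\sqrt A$, while $\dot Z$ is exponentially small. So $F$ changes by $O(A^{5/4})$ over a time $A^{-1/4}$. Let a tilde denote convolution with a smooth even kernel of unit integral and width $A^{-1/4}$. Then $\|F-\tilde F\|\le CA^{5/4}$.

For any function $\alpha(t)$ with $|\alpha|\le1$, let $\gamma(t)=\tilde\alpha(t-\tau)-\tilde\alpha(t)$. Averaging over unit vectors $\mathbf n$ in the plane, define
\be
\psi=\langle\gamma(t-\mathbf n\cdot\xx)\rangle,\qquad
\mathbf j=\langle\mathbf n\,\gamma(t-\mathbf n\cdot\xx)\rangle .
\ee
Then $\psi$ solves the free wave equation, $\psi(t,0)=\gamma(t)$, $|\partial\psi|\le CA^{1/4}$ and $\psi_t=-\nabla\cdot\mathbf j$. The averages are integrals of $\gamma(t-y)$ over $|y|<r$ with weights $1/(\pi\sqrt{r^2-y^2})$ and $y/(\pi r\sqrt{r^2-y^2})$. Shifting either weight by $\tau$ changes it by at most $C\sqrt{\tau/r}$ in $L^1$. Hence
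\be
|\psi|+|\mathbf j|\le C\min\big(1,\sqrt{\tau/r}\big).
\ee

Insert $\psi$ in Eq.~\eqref{test} at $t=T$. By Eq.~\eqref{pbound}, the left side is $\int F\gamma\,dt+O(A^{5/4}T)$. The last term on the right is also $O(A^{5/4}T)$, because $|q|\le e$. In the boundary term, $\int\psi_t\xi\,d^2x=\int\mathbf j\cdot\nabla\xi\,d^2x$. That term is supported in $r<L$, so Eq.~\eqref{bounds} and the Cauchy--Schwarz inequality bound it by $C(\sqrt{A\tau T}+A)$. Finally,
\be
\int F\gamma\,dt=\int\big[\tilde F(t+\tau)-\tilde F(t)\big]\alpha(t)\,dt .
\ee
Choosing $\alpha$ to be the sign of the bracket gives Eq.~\eqref{slow}.

\emph{3. Force balance.} Let $\Gamma$ be the free wave with $\Gamma=0$ and $\Gamma_t=\rho$ at $t=0$. It is the convolution of $\rho$ with $\Theta(t-r)/(2\pi\sqrt{t^2-r^2})$. Consequently
\begin{gather}
|\partial\Gamma|\le C(1+|t-r|)^{-3/2},\\
\Gamma=\frac1{2\pi(1+t)}+O\big((1+t)^{-2}\big)\quad(r\le R).
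\end{gather}
Use $\psi(t',\xx)=\Gamma(t-t',\xx)$ in Eq.~\eqref{test}. The boundary term becomes $\sigma h(t)$. Since $\int|\partial\Gamma|\,dt\le C$ at every $\xx$, the absolute value of the $q$ term, averaged over $0<t<T$, is at most $CA$. Therefore
\be\label{memory}
2\pi\sigma h(t)=\int_0^T\frac{F(t-\tau)}{1+\tau}\,d\tau+O(A),
\ee
where the error is measured by its mean absolute value on $[0,T]$.

Now replace $F(t-\tau)$ by $F(t)$. We use Eq.~\eqref{slow} for $\tau<AT$ and $|F|\le CA$ for larger $\tau$. The mean error is at most $CA[A^{1/4}\ell+\ln(1/A)]$, which is $O(A^{1/4})$ because $A\ell$ is fixed. Since $\ln(1+T)=\ell+O(1)$, we obtain $h=\lambda u'(w)$ in the mean. That is,
\be\label{balance}
\frac1T\int_0^T|\Phi(w)-Z|\,dt\le CA^{1/4}.
\ee

\emph{4. The shape of $\Phi$.} In the uphill case let
\be
Q(y)=\frac d{dy}(1+\tanh y)^2=\frac{16\exp(4y)}{[1+\exp(2y)]^3},
\ee
whose integral is $4$. An integration by parts gives
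\be
\Phi'(w)=\int\Big[\frac14+2\pi\lambda z\,\Theta(R-|z|)\Big]Q(z+w)\,dz .
\ee
The bracket changes sign at most twice. With $\mu=\exp(2z)$ and $\nu=\exp(-2w)$,
\be
Q(z+w)=8\mu^2\nu\int_0^\infty y^2\exp(-y\mu-y\nu)\,dy .
\ee
Up to positive factors, $\Phi'$ is thus obtained from the bracket by two Laplace transforms. A Laplace transform has at most as many real zeros, counted with multiplicity, as its argument has sign changes \cite{Polya}. So $\Phi'$ has at most two zeros. It tends to $1$ at both ends and its minimum is $1-g$, which gives the shape stated above. The downhill case follows from $w\to-w$.

\emph{5. The trajectory.} Along a subsequence, $Z(s)$ and $Z'(s)$ converge uniformly and $F/A$ converges weakly. By Eq.~\eqref{balance} we may also assume that $\Phi(w)\to Z$ at almost every $s$. Let $w_*(Z)$ be the smallest root of $\Phi(w)=Z$, and let
\be
\mathcal F(Z)=u'(w_*)=\frac{d}{dZ}G(w_*(Z),Z).
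\ee
Wherever the root is unique, the limiting force is $A\mathcal F(Z)$. This covers all $Z$ if $g\le1$, and all $Z>Z_1$ if $g>1$.

It remains to show that for $g>1$ the system stays on the smallest root until $Z$ reaches $Z_1$. Until $w$ first equals $w_1$, it lies in a range where $\Phi$ is one-to-one, so $w\to w_*(Z)$. Integrating $\dot E=F\dot Z$ over this period gives
\be
E/A\to G(w_*(Z),Z)+\delta_0 ,
\ee
where $\delta_0=u(-Z_0)-G(w_*(-Z_0),-Z_0)$ vanishes as $Z_0\to\infty$. By Eq.~\eqref{apriori}, $w$ can reach $w_1$ only when
\be
\frac1\lambda\int_{w_*(Z)}^{w_1}\big[\Phi(w)-Z\big]dw\le\delta_0 .
\ee
The left side is positive and decreasing in $Z$ for $Z<Z_1$. So this can happen only in an interval below $Z_1$ whose width vanishes as $Z_0\to\infty$. The force is bounded there, and the work done in that interval is negligible.

While the object advances, it therefore loses kinetic energy $A\int\mathcal F\,dZ$. At $Z_1$ the root jumps from $w_1$ to $w_2$ and $G$ drops by $D$, so
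\be
\int_{-\infty}^\infty\mathcal F\,dZ=u(\infty)-u(-\infty)+D .
\ee
Downhill, $u'<0$, so the object only accelerates, and it gains $\Delta M-AD$. Uphill, $u'>0$. The limiting force then has a positive lower bound while $|Z|\le Z_0$, so the object leaves this interval within a finite $S$. It leaves at $Z_0$ if $K>K_c$ and at $-Z_0$ if $K<K_c$. By Eq.~\eqref{spring}, $h$ is bounded independently of $Z_0$, so the wall is then far from the object. If $g\le1$, or if the object turns before $Z_1$, the force is $A\mathcal F(Z)$ on the way back too and no energy is lost. This proves Result 2.

The spherical shape of the object entered only in step 4. Result 1 and the force balance \eqref{balance} hold for any axially symmetric object of bounded size and density.

\subsection{Thin walls}

Result 2 holds for any ratio of the radius to the wall thickness. It takes a simple form when this ratio is large. With $y=w/R$, the function $|u'|/4\pi R^2$ then tends uniformly to $1-y^2$ for $|y|<1$ and to zero elsewhere. Equation~\eqref{g} becomes
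\be\label{gthin}
g=8\pi R\lambda=\frac{3\,\Delta M}{4\pi\sigma R^2}\ln\frac1v ,
\ee
and the last expression holds in any units with $c=1$. For $|y|<1$ we have $\Phi/R=y\pm g(1-y^2)/2$, with the upper sign uphill. For $|y|>1$, $\Phi/R=y$. Take $g>1$.

Uphill, the maximum is at $y_1=1/g$. The root jumps to $y_2=Z_1/R=(g+1/g)/2$, where the object is already clear of the wall. Equation~\eqref{D} gives
\be
D=\frac{R^2}{\lambda}\Big[\frac g6\Big(1-\frac1g\Big)^3+\frac{g^2}8\Big(1-\frac1g\Big)^4\Big],
\ee
and the threshold is
\be\label{up}
K_c=\Delta M\Big[1+\frac{3g+1}{16}\Big(1-\frac1g\Big)^3\Big].
\ee
For example, $K_c\simeq1.48\,\Delta M$ at $g=5$. At large $g$ the threshold approaches
\be
K_c\simeq\frac{3g}{16}\Delta M=\frac{9\,\Delta M^2}{64\pi\sigma R^2}\ln\frac1v .
\ee
It is then quadratic in the coupling, and it grows as the wall gets lighter.

Downhill, the jump occurs at first contact, from $y_1=-1$ to $y_2=1-2/g$. Equation~\eqref{D} gives $AD=\Delta M(1-1/g)^3$, so the object gains
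\be\label{down}
\Delta K=\Delta M\Big[1-\Big(1-\frac1g\Big)^3\Big]<\frac{4\pi\sigma R^2}{\ln(1/v)} .
\ee
The inequality also holds for $g\le1$, where $\Delta K=\Delta M$.

\section{Conclusions}

We have determined the outcome of a slow collision between a classical object and a $\phi^4$ domain wall, directly from the nonlinear field equation. At every coupling, the wall acts as a spring of stiffness $2\pi\sigma/\ln(1/v)$ and reflects a slow enough object of any given kinetic energy. This makes the spring picture of \cite{DMS} quantitative. At weak coupling, the threshold and the energy loss are given by Eq.~\eqref{Kc}, and for thin walls by Eqs.~\eqref{up} and \eqref{down}. They agree with the rigid-wall value $\Delta M$ for $g\le1$ and depart from it for $g>1$.

These formulas change what satellite tracking can tell us. A satellite of mass $M$ that crosses a wall with normal relative speed $v$ changes its kinetic energy by $Mv$ times its change of speed. Suppose that a crossing occurs and that a change larger than $\delta v$ would have been seen. For a rigid wall this implies $\Delta M/M\lesssim v\,\delta v$, which gives the value $5\times10^{-17}$ of \cite{DMS} for $v=10$~km/s and $\delta v=0.5$~mm/s. For an uphill crossing of a thin wall, $K_c$ is at least as large as both $\Delta M$ and $3g\Delta M/16$, so
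\be
\frac{\Delta M}{M}\lesssim\min\Bigg\{v\,\delta v,\ \frac83\sqrt{\frac{\pi\sigma R^2\,v\,\delta v}{M\ln(1/v)}}\Bigg\}.
\ee
For light walls the second entry is the smaller one. For a downhill crossing, Eq.~\eqref{down} shows that the signal is below the tracking precision whenever
\be
\sigma<\frac{Mv\,\delta v\,\ln(1/v)}{4\pi R^2},
\ee
and then no bound on $\Delta M$ follows. With the same $v$ and $\delta v$, and with $M=500$~kg and $R=1$~m, both effects set in at $\sigma\sim10^{-14}\,{\rm kg/m^2}\simeq(0.6\,{\rm keV})^3$.

Our results are asymptotic. Weak coupling requires $g\ll\ln(1/v)$, and the error in Eq.~\eqref{balance} is only shown to fall as $\ell^{-1/4}$. At realistic speeds, where $\ell$ is about $7$ to $10$, the formulas should be used as leading-order estimates. The simulations in \cite{DMS} are too fast to test them quantitatively. We have also neglected gravity and the action of Earth on the wall, and we have not addressed the flyby anomaly or the vacuum decay discussed in \cite{DMS}. At fixed coupling we have shown that the threshold diverges as $v\to0$, but the rate of this divergence remains open.

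\end{document}
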